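# Rationally convex spheres in $\mathbb C^2$: two smooth rational generators for every closed surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every locally flat embedding of a closed surface in $\mathbb C^2$ can be uniformly approximated by injective $C^\infty$ maps whose images are locally flat and rationally convex, and on whose images every continuous function is a uniform limit of rational functions. In particular, $C(S^2)$ and $C(\mathbb{RP}^2)$ are rationally generated by two smooth functions. These are the two cases left open by Shafikov and Sukhov.

## 1. Introduction

A compact set $X\subset\mathbb C^n$ is *rationally convex* if every point outside $X$ lies on an algebraic hypersurface that misses $X$. Let $R(X)$ be the closure in $C(X)$ of the quotients $P/Q$ of polynomials with $Q$ zero-free on $X$. If $R(X)=C(X)$, then $X$ is rationally convex, because every point of the rational hull defines a character of $R(X)$.

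Which closed surfaces $S$ admit a smooth injective map $f:S\to\mathbb C^2$ with $R(f(S))=C(f(S))$? Equivalently, when is $C(S)$ rationally generated by two smooth functions?

### Previous results

* Compact Lagrangian submanifolds are rationally convex (Duval–Sibony [DS]). Gayet [Ga] allowed transverse double points, and Shafikov–Sukhov [SS1] allowed an open Whitney umbrella.
* Addressing a question of Nemirovski, Shafikov and Sukhov [SS2] constructed $f$ for every closed surface **except $S^2$ and $\mathbb{RP}^2$**. These two surfaces have no Lagrangian embedding with umbrellas (Nemirovski–Siegel [NS]).
* Dimitroglou Rizell and Lawrence [DL] constructed smoothly embedded rationally convex orientable surfaces of every positive genus. For large genus they obtained several isotopy classes.
* No smoothly embedded $2$-sphere in $\mathbb C^2$ is rationally convex. By the adjunction inequality, such a sphere has no basis of Stein neighbourhoods [N].
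* Gompf [G2, G3] proved that a locally flat surface acquires a basis of Stein neighbourhoods after a small topological isotopy. This property is weaker than rational convexity.

Broemeling and Shafikov [BS] state as an open question whether $S^2$ or $\mathbb{RP}^2$ has a rationally convex topological embedding with smooth components. Their preprint also asserts that merely continuous such embeddings exist, but the surfaces constructed there are not rationally convex. Each meets the line $\{z_2=0\}$ in a graph containing a Jordan curve that bounds a disc in the surface. By the argument principle, the planar domain bounded by that curve lies in the rational hull. To my knowledge, the continuous case was therefore open as well.

### New results

**Theorem 1.** *Let $S$ be a closed smooth surface, orientable or not. Let $f_0:S\to\mathbb C^2$ be a locally flat topological embedding, and let $\varepsilon>0$. There is an injective $C^\infty$ map $f:S\to\mathbb C^2$ with $|f-f_0|<\varepsilon$ such that:*

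1. *$R(f(S))=C(f(S))$. In particular, $f(S)$ is rationally convex.*
2. *$f(S)=h(f_0(S))$ for a compactly supported homeomorphism $h$ of $\mathbb C^2$ with $|h-\mathrm{id}|<\varepsilon$.*
3. *$f^*\omega=0$ for a Kähler form $\omega$ on $\mathbb C^2$, and $f$ is an immersion outside a compact totally disconnected set.*

*If the two $\varepsilon$-estimates are dropped, $\omega$ can be taken to be the standard form.*

By Alexander's trick, $h$ is isotopic to the identity. So every topological knot type of locally flat surfaces has a rationally convex representative. For $S=S^2$ the exceptional set in (3) cannot be empty, by [N].

**Corollary 2.** *For every closed surface $S$, including $S^2$ and $\mathbb{RP}^2$, the algebra $C(S)$ is rationally generated by two smooth functions.*

This follows because every closed surface embeds smoothly in $\mathbb R^4$.

**Corollary 3.** *If $S$ is $S^2$ or $\mathbb{RP}^2$, then no nonconstant holomorphic disc, and no nonconstant compact bordered Riemann surface, has its boundary in $X=f(S)$.*

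*Proof.* Let $F:\Sigma\to\mathbb C^2$ be continuous and holomorphic in the interior, with $\Sigma$ connected and $F(\partial\Sigma)\subset X$. Since $H^1(X;\mathbb Z)=0$, a polynomial without zeros on $X$ has a continuous logarithm there. By the argument principle it has no zeros on $F(\Sigma)$. Hence $F(\Sigma)\subset X$. Then $g\circ F$ is holomorphic for all $g\in R(X)=C(X)$, so $F$ is constant. ∎

### Method

The key idea of [SS1] is that $d^c$ of a suitable Kähler potential vanishes on the surface near an umbrella. The potential can then be flattened around the singular point while the surface stays Lagrangian. Section 3 uses this idea for cones over arbitrary Legendrian links.

We then treat a cone point as a place to hide an arbitrary piece of surface. Two parallel Freedman discs, hidden in this way, remove the Thurston–Bennequin obstruction to Lagrangian caps (Section 4). With these caps, any surface can be made Lagrangian outside finitely many small balls (Section 5). Iterating inside the balls proves the theorem (Section 6).

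Using Freedman's theory to evade Thurston–Bennequin bounds is Gompf's idea [G1, G3]. Lagrangian cone points are used in [NS]. Stabilization is used to construct Lagrangian caps and concordances in [L, DR].

## 2. Conventions and quoted results

Put $\langle z,w\rangle=\sum z_j\bar w_j$, $\lambda_0=\frac12\operatorname{Im}\langle dz,z\rangle$ and $\omega_0=d\lambda_0$. Let $B_r$ be the closed ball of radius $r$ about $0$ in $\mathbb C^2$, and let $\alpha=\lambda_0|_{S^3}$. The map $(\tau,m)\mapsto e^{\tau/2}m$ identifies the symplectization $(\mathbb R\times S^3,d(e^\tau\alpha))$ with $\mathbb C^2\setminus\{0\}$. The form $\lambda_0$ vanishes on the cone over any Legendrian link. A homeomorphism is called *small* if it is uniformly close to the identity.

Write $(1+|z|^2)^N=|V_N(z)|^2$, where $V_N$ is the polynomial embedding whose components are suitably weighted monomials of degree at most $N$. Then $\omega_N=V_N^*\omega_0$ is a Kähler form, and
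$$V_N^*\lambda_0=N(1+|z|^2)^{N-1}\lambda_0. \tag{1}$$

**Definition.** Let $W$ be a closed subset of a symplectic $4$-manifold $(M,\omega)$. A *plug* for $W$ is an embedding $\iota:B_3\to M$ such that

* $\iota^*\omega=c\,\omega_0$ for a constant $c>0$;
* in the shell $\{1/4\le|x|\le3\}$, the set $\iota^{-1}(W)$ is the cone over a Legendrian link.

We also call the image of $\iota$ a plug. Its *core* is $\iota(B_{1/4})$ and its *centre* is $\iota(0)$.

The set $W$ is *plugged Lagrangian* if it comes with finitely many disjoint plugs and is a smooth Lagrangian surface outside their cores. Nothing is required inside the cores. If the cone continues to the centre in every plug, $W$ is *Lagrangian with cone points*.

We use the following known results.

**(A) A slice knot.** There is a Legendrian knot $K\subset S^3$ with $\mathrm{tb}(K)=0$ that is topologically slice. This means that any Seifert-framed tubular neighbourhood $S^1\times D^2\to S^3$ of $K$ extends to a topological embedding $j:D^2\times D^2\to B_1$ with $j^{-1}(S^3)=S^1\times D^2$.

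Indeed, the untwisted positive Whitehead double of the right-handed trefoil has a representative with $\mathrm{tb}=1$ [R], which we stabilize once. Its Alexander polynomial is $1$, so Freedman's theorem applies [FQ, 11.7B and §9.3].

**(B) Almost smoothing** (Freedman, Quinn, Gompf). Let $X\subset B_1$ be a compact, properly embedded, locally flat surface that is smooth near $S^3$. Then an arbitrarily small homeomorphism, equal to the identity near $S^3$, makes $X$ smooth outside a finite set.

See [G2, Cor. 5.3(c)], [G3] and [G4]. The proof in [G4] proceeds handle by handle, so it leaves a smooth collar untouched. One thickens a fine handle decomposition of $X$ relative to the collar, and smooths the $0$- and $1$-handles [Q, 2.2.2]. One then moves the core of each $2$-handle, rel boundary, to the core of a Casson handle ([Q, 2.2.4], [G1, Thm. 5.2]). Such a core can be taken smooth off one point.

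**(C) Contact balls** (Eliashberg [E]). Every open subset of $S^3$ diffeomorphic to $\mathbb R^3$ is contactomorphic to $(\mathbb R^3,\ker(du-y\,dx))$, preserving coorientations.

**(D) Legendrian unknots** (Eliashberg–Fraser [EF]). Legendrian unknots in $\mathbb R^3$ are classified up to ambient contact isotopy by $\mathrm{tb}$ and $\mathrm{rot}$. If $\mathrm{rot}=0$, then $\mathrm{tb}=-2n-1$ for some $n\ge0$.

We also use two elementary facts. First, a knot can be made Legendrian by a $C^0$-small smooth ambient isotopy, relative to arcs near which it is already Legendrian. Small zigzags then adjust its rotation number at will [Ge]. Second, in dimension two a smooth structure given near a closed set extends, and homeomorphisms can be approximated by diffeomorphisms relative to closed sets near which they are already diffeomorphisms.

## 3. Rational approximation in the presence of cone points

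**Proposition 4.** *Let $Y\subset\mathbb C^2$ be compact and Lagrangian with cone points, for $\omega_0$ or for some $\omega_N$. Then $R(Y)=C(Y)$.*

The proof superposes Gaussians along $Y$, as in the Lagrangian states of [BPU], and adds a large point mass at each cone point $p$. In effect, the point mass replaces the potential $|z-p|^2$ by $\max(|z-p|^2,a^2)$. This is the flattening of [SS1].

*Proof.* Applying $V_N$ if necessary, regard $Y$ as an isotropic subset of some $(\mathbb C^M,\omega_0)$. It suffices to approximate there. Let $E$ be the set of centres of the plugs. The form $\eta=2\operatorname{Im}\langle dz,z\rangle$ is closed on $Y\setminus E$.

*Phases.* For $p\in E$ with plug $\iota$, put $\ell_p(z)=2\operatorname{Im}\langle z,p\rangle$. The form $\iota^*(\eta-d\ell_p)-4c\lambda_0$ is closed. Its coefficients are $O(|x|^2)$, because $d\iota(0)$ pulls $\omega_0$ back to $c\,\omega_0$. Since $\lambda_0$ vanishes on the cone, on $Y$ near $p$ we have
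$$\eta=d(\ell_p+H_p),\qquad H_p(z)=O(|z-p|^3).$$

The compactly supported cohomology $H^1_c(Y\setminus E;\mathbb R)$ is finite-dimensional and spanned by integral classes. Hence on $Y\setminus E$ we can write
$$\eta=d\ell+\sum_\nu c_\nu\,d\arg v_\nu .$$
Here the sum is finite and $c_\nu\in\mathbb R$. The smooth function $\ell$ equals $\ell_p+H_p$ near each $p$, and the smooth maps $v_\nu:Y\setminus E\to S^1$ equal $1$ near $E$.

For $k\in\mathbb N$ set $u_k=e^{ik\ell}\prod_\nu v_\nu^{\lfloor kc_\nu\rfloor}$. Then, uniformly in $k$,
$$d\arg u_k=k\eta+O(1),\qquad u_k=e^{ik(\ell_p+H_p)}\ \text{ near }p. \tag{2}$$

*Entire functions.* Put $a=k^{-2/5}$. For $g\in C(Y)$ define the entire function
$$T_kg(z)=\frac k\pi\int_Y g(w)u_k(w)e^{k(2\langle z,w\rangle-|w|^2)}dA(w)+e^{ka^2}\sum_{p\in E}g(p)e^{k(2\langle z,p\rangle-|p|^2)} .$$
With $m_p(z)=e^{k(a^2-|z-p|^2)}$ we have
$$e^{-k|z|^2}T_kg(z)=I_kg(z)+\sum_{p\in E} g(p)\,m_p(z)\,e^{ik\ell_p(z)}, \tag{3}$$
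where
$$I_kg(z)=\frac k\pi\int_Y g(w)u_k(w)\,e^{2ik\operatorname{Im}\langle z,w\rangle}e^{-k|z-w|^2}dA(w).$$
The area of $Y$ in any ball of radius $\rho$ is at most $C\rho^2$. So $I_kg$ is bounded uniformly in $k$ and $z$.

We claim that
$$I_kg(z)=u_k(z)\bigl(g(z)+o(1)\bigr)\quad\text{uniformly for } z\in Y \text{ with } \operatorname{dist}(z,E)\ge a/2. \tag{4}$$
Put $b=k^{-12/25}$. Since $kb^2\to\infty$, the area bound shows that the region $|w-z|>b$ contributes $o(1)$.

By compactness and the scale invariance of cones, there is $c_0>0$ such that, within distance $c_0a$ of $z$, the surface $Y$ is a graph over $T_zY$ with second derivatives $O(1/a)$. Since $b/a\to0$, it follows that
$$\frac k\pi\int_{Y\cap\{|w-z|\le b\}}e^{-k|z-w|^2}dA(w)\longrightarrow1.$$

For $|w-z|\le b$, join $w$ to $z$ in $Y$ by the lift of a segment in $T_zY$. This path has length $O(b)$, and together with the straight chord it bounds a surface of area $O(b^3/a)$. The integral of $\eta$ along the chord is $2\operatorname{Im}\langle z,w\rangle$. By Stokes' theorem and (2),
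$$u_k(w)e^{2ik\operatorname{Im}\langle z,w\rangle}=u_k(z)\bigl(1+O(kb^3/a+b)\bigr).$$
Since $kb^3/a=k^{-1/25}$, this proves (4).

*Conclusion.* Uniformly on $Y$, the expression (3) equals $A_k(z)(g(z)+o(1))$, where $A_k(z)\ne0$ does not depend on $g$. There are three cases.

* If $|z-p|\le a/2$ for some $p\in E$, then $m_p(z)\ge e^{3k^{1/5}/4}$ and all other terms are bounded. Take $A_k=m_pe^{ik\ell_p}$.
* If $a/2<|z-p|\le2a$, then $kH_p(z)=O(k^{-1/5})$. By (2) and (4), take $A_k=(1+m_p)u_k$.
* If $\operatorname{dist}(z,E)>2a$, then every $m_p(z)$ is $o(1)$. Take $A_k=u_k$.

So for large $k$ the function $T_k1$ has no zeros on $Y$, and $T_kg/T_k1\to g$ uniformly on $Y$. Replacing numerator and denominator by Taylor polynomials finishes the proof. ∎

## 4. Three Lagrangian models

### Steps

We read cobordisms in $I\times S^3$, where $I$ is a compact interval, from top to bottom. Let $D\subset S^3$ be a smooth closed $3$-ball. Let $L,L'$ be smooth links, possibly empty, that are transverse to $\partial D$ and agree outside a compact subset of $\operatorname{int}D$.

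A *step in $D$ from $L$ to $L'$* is a closed set $W\subset I\times S^3$ such that:

* $W$ agrees with $I\times L$ near the top, near $I\times\partial D$, and outside the *box* $Q=I\times D$;
* $W$ agrees with $I\times L'$ near the bottom;
* the pair $(Q,W\cap Q)$ is homeomorphic to the cone over $(\partial Q,W\cap\partial Q)$.

The apex of the cone is the *vertex* of the step. An unknotted disc in $Q$ satisfies the last condition. For example, if $P\subset D$ is a smooth properly embedded disc, then any smooth properly embedded disc in the $3$-ball $I\times P$ is unknotted in $Q$.

Coning a homeomorphism between the boundaries of two boxes gives the following principle.

> **(∗)** Let $\gamma,\gamma'$ be diffeomorphisms of $S^3$ that agree outside $\operatorname{int}D$. Let $W$ be a step in $D$ from $L$ to $L'$, and let $W'$ be a step in $\gamma(D)$ from $\gamma(L)$ to $\gamma'(L')$. Then a homeomorphism of $I\times S^3$ takes $W$ to $W'$, box to box, and vertex to vertex. It equals $\mathrm{id}\times\gamma$ outside the box and on the top, and it equals $\gamma'$ on the bottom.

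These homeomorphisms fit together when steps are concatenated.

A step is *Lagrangian* if its cylindrical extension to $(\mathbb R\times S^3,d(e^\tau\alpha))$ is plugged Lagrangian, with all plugs inside the box. This property survives translating or lengthening $I$.

Lagrangian steps can be transported by coorientation-preserving contactomorphisms $\varphi$. The symplectic lift of $\varphi$ has the form $(\tau,m)\mapsto(\tau+\mu(m),\varphi(m))$. For topological purposes $\mu$ can be cut off at large $|\tau|$ without changing the image of the step. So by (C), the first two models below may be built in any copy of contact $\mathbb R^3$, using any sufficiently large box.

### Deaths

A step in $D$ is a *death* if $L\cap\partial D=\emptyset$ and $L'=L\setminus D$.

**Lemma 5.** *If $\Lambda$ is a Legendrian link missing $\partial D$ and meeting $D$, there is a Lagrangian death in $D$ from $\Lambda$ to $\Lambda\setminus D$. Its vertex is the centre of a plug.*

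*Proof.* Identify $\operatorname{int}D$ with $S^3\setminus\{q\}$ by (C). Let $Z\subset\mathbb C^2$ be the cone over the image of $\Lambda\cap D$. Cut off, outside $B_2$, the Hamiltonian that generates translation in the direction $-q$. Let $\Phi$ be its time-$\delta$ flow.

For small $\delta>0$, the set $\Phi(Z)$ misses the closed ray $[0,\infty)q$. Indeed, on $B_1$ the map $\Phi$ is translation by $-\delta q$, and outside $B_1$ the cone has positive distance from the ray. So $\Phi(Z)$ lies in the symplectization of $S^3\setminus\{q\}$. It is Lagrangian with one cone point. It agrees with $Z$ at the positive end and is empty at the negative end.

A large box is obtained from a large round ball by deleting a thin regular neighbourhood of the radius through $q$. This neighbourhood misses $\Phi(Z)$, and deleting it does not change the homeomorphism type of the pair. So the pair in the box is a cone with vertex $\Phi(0)$. ∎

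### The basic cap

**Lemma 6.** *Let $U\subset\operatorname{int}D$ be a Legendrian unknot with $\mathrm{tb}(U)=-1$. There is a Lagrangian step in $D$ from $\emptyset$ to $U$.*

*Proof.* We construct an unknotted plugged Lagrangian sphere and then puncture it.

Let $k:S^1\to S^3$ parametrize the knot $K$ of (A). The Reeb push-off $e^{i\theta}K$ has linking number $\mathrm{tb}(K)=0$ with $K$. So for small $\theta>0$ there is a Seifert-framed tubular neighbourhood $\nu:S^1\times D^2\to S^3$ with
$$\nu(x,(s,0))=e^{i\theta s}k(x).$$
Extend $\nu$ into $B_1$ by (A). Extend it outwards by $(\rho x,v)\mapsto\rho\,\nu(x,v)$ for $\rho\ge1$. This gives an open topological embedding
$$J:\mathbb R^2\times\operatorname{int}D^2\to\mathbb C^2,$$
which is a local diffeomorphism where $\rho>1$.

In the $3$-dimensional slice $v=(s,0)$, take a smooth convex body of revolution $C$. Choose it so that $\partial C$ consists of the two discs $\{\rho\le20,\ s=\pm\frac12\}$ and a rim in $\{\rho\ge20\}$. Let $G=J(\partial C)$.

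Outside $B_1$, the sphere $G$ is the smooth annulus $\{\zeta k(x)\}$, where $\zeta$ runs over an arc in $\mathbb C$. We have $\langle k',k\rangle=0$, because $|k|=1$ and $K$ is Legendrian. So the tangent vectors $\zeta'k$ and $\zeta k'$ are Hermitian orthogonal, and the annulus is Lagrangian. In $\{1\le|z|\le20\}$ it is the cone over $e^{i\theta/2}K\cup e^{-i\theta/2}K$. Thus $G$ is plugged Lagrangian, with the single plug $x\mapsto5x$.

Choose a point $p$ on the rim. After composing $J$ with a Hamiltonian diffeomorphism supported near $p$, we may assume that $G$ is an affine Lagrangian plane near $p$. By general position, some ray from $p$ misses both the plug and $G\setminus\{p\}$. Translate $p$ to the origin, and write the ray as $[0,\infty)q$.

Now $G\setminus\{0\}$ is plugged Lagrangian in the symplectization of $S^3\setminus\{q\}$. Its positive end is empty. Its negative end is a Legendrian great circle, which has $\mathrm{tb}=-1$.

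It remains to see that this disc is unknotted in a large box. In the domain of $J$, shrink $C$ into a small neighbourhood of $J^{-1}(p)$ by a compactly supported diffeomorphism that is the identity near that point. Conjugating by $J$ gives a homeomorphism of $S^4=\mathbb C^2\cup\{\infty\}$. It is the identity near $p$ and takes $G$ to the boundary of a smooth $3$-ball. So removing a small round ball about $p$ from $(S^4,G)$ leaves an unknotted disc pair.

A large box is obtained from this pair by deleting a thin regular neighbourhood of the ray together with $\infty$. As in Lemma 5, this does not change the pair. Finally, transport the step to $(D,U)$ by (C) and (D). ∎

### The pinch

We recall the Lagrangian saddle (see [EHK]) in an explicit local form. Work in $\mathbb R^3$ with the contact form $du-y\,dx$.

Let $\chi(x)\ge0$ be smooth and positive exactly on $(-1,1)$. Assume that its only critical point there is a nondegenerate maximum $\chi(0)=1$. Let $b(\tau)$ decrease from the constant $2$ at the negative end to the constant $0$ at the positive end, with $b'<0$ where $0<b<2$. Put $q(\tau,x)=1-b(\tau)\chi(x)$. Then $0$ is a regular value of $q$, and $q_\tau\ge0$.

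Map the smooth surface $\{(\tau,x,\sigma):\sigma^2=q\}$ into $\mathbb R\times\mathbb R^3$ by keeping $(\tau,x)$ and setting
$$y=\tfrac32\sigma q_x,\qquad u=\sigma^3+\tfrac32\sigma q_\tau .$$
This map is injective, since $u$ has the sign of $\sigma$. It is an immersion, since $(q_x,q_\tau)\neq0$ where $\sigma=0$. It is Lagrangian, since
$$e^\tau(du-y\,dx)=d\bigl(e^\tau(u-\sigma^3)\bigr).$$

At the top, and for $|x|\ge1$, the surface is the cylinder over the two lines $\{y=0,\ u=\pm1\}$. At the bottom, the front consists of two facing cusps. Linear interpolation from $(y,u)$ to $(0,\sigma)$ is an isotopy to the ordinary saddle in $\{y=0\}$.

So we have a Lagrangian step, the *pinch*. Up to a diffeomorphism supported in its ball, it performs surgery on the two lines along a flat band in $\{y=0\}$. The contact dilation $(x,y,u)\mapsto(\kappa x,\kappa y,\kappa^2u)$ makes its ball as small as we like.

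**Lemma 7.** *Lemma 6 holds for every Legendrian unknot $U\subset\operatorname{int}D$ with $\mathrm{rot}(U)=0$.*

*Proof.* By (C) and (D), it suffices to treat one unknot in $\mathbb R^3$ with $\mathrm{rot}=0$ and $\mathrm{tb}=-2n-1$, for each $n\ge0$.

Stack $n+1$ disjoint eye-shaped fronts vertically, each with two cusps and no crossings. Arrange that consecutive eyes have horizontal segments very close to each other. Create these unknots in disjoint balls by Lemma 6. Then pinch once between each consecutive pair.

The resulting front is a simple closed curve with $4n+2$ cusps, half traversed upwards and half downwards. It represents an unknot with $\mathrm{tb}=-2n-1$ and $\mathrm{rot}=0$.

The obvious spanning discs of the eyes and the $n$ flat bands together form an embedded disc. This disc lies in a properly embedded disc $P$ in a large ball. By (∗), our cobordism is homeomorphic, as a pair, to the corresponding smooth cobordism in $I\times P$. That cobordism is a disc, so it is unknotted. ∎

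## 5. Making a surface Lagrangian outside plugs

A step in $D$ from $L$ to $L'$ is a *disc move* if, for some $m\in\{0,1,2\}$:

* $(L\cup L')\cap D$ lies in a smooth properly embedded disc $P\subset D$, and $L\cap D$ consists of $m$ arcs;
* there is a piecewise smooth disc $\Delta\subset\operatorname{int}P$ that meets each of these arcs in one arc of $\partial\Delta$, called an *old side*;
* $L'$ is obtained from $L$ by replacing the old sides with the rest of $\partial\Delta$.

Thus $m=0$ is the birth of an unknot, $m=1$ pushes an arc across a disc, and $m=2$ is a saddle.

**Lemma 8.** *Let $\Lambda$ be Legendrian, and suppose that there is a death or a disc move in $D$ from $\Lambda$ to $L'$. Then there are a diffeomorphism $e$, arbitrarily $C^0$-small and supported in $\operatorname{int}D$, and a Lagrangian step in $D$ from $\Lambda$ to $e(L')$.*

*Proof.* Deaths are covered by Lemma 5. Consider a disc move. We first factor it inside $P$.

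Choose tiny balls about the $2m$ endpoints of the old sides. In each of them mark an interior point of the old side. Remove from $\Delta$ thin collars of the old sides, and round the corners. This leaves a smooth disc $\Delta'$ disjoint from $\Lambda$. Now perform three operations:

1. Create the unknot $\partial\Delta'$.
2. At each marked point, do surgery along a narrow band crossing the collar from $\Lambda$ to $\partial\Delta'$.
3. Cap off the $m$ circles that now bound the middle parts of the collars.

The resulting link agrees with $L'$ outside the tiny balls. Inside each tiny ball, both links are single arcs in $P$ with the same ends. So the resulting link is $e_0(L')$, for a diffeomorphism $e_0$ supported in these balls. The trace of the three operations in $I\times P$ is connected and has Euler characteristic $m+1-2m+m=1$. It is therefore an unknotted disc.

Next we put these data in Legendrian position. At each marked point take a Darboux chart in which $\Lambda=\{y=u=0\}$. There is a diffeomorphism $e_1$, preserving $\Lambda$ and supported very near the marked points, that makes $\Delta$ agree near each of them with $\{y=0,\ u\ge0\}$. Choose the collars so that $e_1(\Delta')$ agrees there with $\{y=0,\ u\ge2\kappa^2\}$. For small $\kappa$, a pinch fits at each marked point, and we use its flat band in operation 2.

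Choose a further small diffeomorphism $e_2$, supported away from $\Lambda$ and from the balls of the pinches, such that $e_2e_1(\partial\Delta')$ is Legendrian with rotation number $0$.

Now realize operation 1 by Lemma 7, in a ball about $e_2e_1(\Delta')$ that misses $\Lambda$. Realize operation 2 by pinches. This introduces one more diffeomorphism $e_3$, supported in the balls of the pinches. Realize operation 3 by Lemma 5, in thin neighbourhoods of the images of the $m$ spanning discs.

By (∗), the concatenation is homeomorphic as a pair to the trace in $I\times P$. So it is a Lagrangian step in $D$. It ends at $e(L')$, where $e=e_3e_2e_1e_0$ is as small as we wish. ∎

In the next two proofs we use the coordinates $(t,m)$ on $B_1\setminus\{0\}=(-\infty,0]\times S^3$, where $t=\log|z|^2$.

**Lemma 9.** *Let $Z\subset B_1\setminus\{0\}$ be compact and radial near $S^3$. Suppose that $Z$ is a smooth properly embedded surface outside a finite interior set $E$. Suppose also that near each point of $E$ it is the cone over a smooth link, in local product coordinates $(t,m)$.*

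*Then an arbitrarily small homeomorphism, equal to the identity near $S^3$, turns $Z$ into a finite concatenation of deaths and disc moves with arbitrarily small boxes. Each point of $E$ becomes the vertex of a death.*

*Proof.* At each point of $E$, isotope the link into the upper hemisphere of its small sphere, and spread this isotopy over a shell. The cone near the vertex then opens upwards, and $t$ has no critical points on it. Perturb the smooth part so that $t$ is a Morse function, with all critical points and cone points on different levels.

In a very thin slab about each of these levels, a small isotopy makes $Z$ vertical outside a small box. Inside the box it is a standard maximum, saddle or minimum, or an upward cone. The first two are disc moves and the last two are deaths.

Between these slabs, $Z$ is the trace of a smooth isotopy of links $L_t$. Subdivide so finely that, on each subinterval $[t',t'']$, all the links $L_t$ are very small sections of a tubular neighbourhood of $L_{t''}$. By general position we may assume that the section $s$ representing $L_{t'}$ has no zeros.

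Choose a partition of unity $\chi_1,\dots,\chi_r$ on $L_{t''}$, with each $\chi_j$ positive exactly on a short open arc. Replace the given path of sections from $0$ to $s$ by the path that moves linearly through the sections
$$s_j=(\chi_1+\dots+\chi_j)s,$$
pausing at each of them. Fibrewise translation, cut off in the tubular neighbourhood, makes this replacement by a small level-preserving homeomorphism. That homeomorphism is the identity on both end levels.

The passage from $s_{j-1}$ to $s_j$ is a disc move with $m=1$ in a small ball. The disc $P$ is a piece of the ruled surface spanned by $s$. ∎

**Proposition 10.** *Let $X\subset B_1$ be a compact, properly embedded, locally flat surface. Suppose that near $S^3$ it is the cone over a Legendrian link, possibly empty. Let $\delta>0$.*

*(a) There are $N$ and a homeomorphism $\phi$ of $B_1$, equal to the identity near $S^3$, such that $|\phi-\mathrm{id}|<\delta$ and $\phi(X)$ is plugged Lagrangian for $\omega_N$. The plugs lie in $\operatorname{int}B_1$ and have diameter less than $\delta$.*

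*(b) There is a homeomorphism $\phi$ of $B_1$, equal to the identity near $S^3$, such that $\phi(X)$ is plugged Lagrangian for $\omega_0$. The plugs lie in $\operatorname{int}B_1$, and their preimages under $\phi$ have diameter less than $\delta$.*

*Proof.* (a) All homeomorphisms and boxes in this proof are chosen so small that the total displacement is less than $\delta$.

By (B) and general position, we may assume that $X$ is smooth outside a finite set $E$ and that $0\notin X$. Choose small disjoint coordinate balls about the points of $E$, with boundaries transverse to $X$. Make $X$ radial near their boundaries. Let $Z$ be obtained from $X$ by replacing its part in each ball with the cone over the boundary link. Radial compression in these balls has the following property:

> **(†)** For every neighbourhood $O$ of $E$, a homeomorphism supported in the chosen balls takes $X$ to a set that agrees with $Z$ outside $O$.

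Apply Lemma 9 to $Z$. We obtain consecutive intervals $I_0,\dots,I_{n-1}$, listed from the top, and steps from $L_i$ to $L_{i+1}$ with small boxes $I_i\times D_i$. The link $L_0$ is Legendrian, and $L_n=\emptyset$.

Put $\gamma_0=\mathrm{id}$. Suppose that $\gamma_i(L_i)$ is Legendrian. Apply Lemma 8 to the image of the $i$th step under $\gamma_i$. It gives a diffeomorphism $\gamma_{i+1}=e\circ\gamma_i$ and a Lagrangian step $W_i$ in $\gamma_i(D_i)$ from $\gamma_i(L_i)$ to $\gamma_{i+1}(L_{i+1})$. Since $n$ is already fixed, all the $\gamma_i$ can be kept arbitrarily close to the identity.

Each $W_i$ needs a $\tau$-interval of some finite length. By (1), $\omega_N=d(e^\tau\alpha)$ with
$$\tau=t+(N-1)\log(1+e^t)+\log N .$$
The $\tau$-length of each $I_i$ tends to infinity with $N$. So for large $N$ we can place every $W_i$ in $I_i\times S^3$. Their union $W$ is plugged Lagrangian for $\omega_N$, and its plugs lie in the small boxes $I_i\times\gamma_i(D_i)$.

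The homeomorphisms given by (∗) fit together. Extend them over the remaining inner ball by the cone over $\gamma_n$. The result is small, because the $\gamma_i$ are small and each small box goes to a nearby small box. Together with Lemma 9, this gives a small homeomorphism $\psi$ with $\psi(Z)=W$. It takes each point of $E$ to the centre of a plug. Starting the first interval slightly below $t=0$, we have $\psi=\mathrm{id}$ near $S^3$.

Finally, apply (†), taking for $O$ the $\psi$-preimage of the interiors of the cores, and then apply $\psi$. The image of $X$ agrees with $W$ outside the cores. So it is plugged Lagrangian, with the same plugs.

(b) Apply (a) with $\delta/3$. The preimages of the plugs then have diameter less than $\delta$. By (1), the radial diffeomorphism
$$z\mapsto\Bigl(\frac{1+|z|^2}{2}\Bigr)^{(N-1)/2}z$$
of $B_1$ pulls $\omega_0$ back to a constant multiple of $\omega_N$. Compose with it. In a thin collar of $S^3$, where the surface is a cone, modify this map radially so that it is the identity near $S^3$. The modification does not change the image of the surface. ∎

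## 6. Proof of Theorem 1

After scaling, assume that $X_0=f_0(S)$ lies in $\operatorname{int}B_1$. Fix a Riemannian metric on $S$.

### Collapsing the plugs

Choose a smooth function $\beta$ on $[0,3]$ with $\beta=0$ on $[0,1]$, $\beta'>0$ on $(1,3]$, and $\beta(s)=s$ near $3$.

Let $X$ be a plugged Lagrangian surface homeomorphic to $S$. Its *collapse* is the smooth map $\pi:\mathbb C^2\to\mathbb C^2$ that equals $x\mapsto\beta(|x|)x/|x|$ in the coordinates of each plug, and equals the identity elsewhere. The set $\pi(X)$ is Lagrangian with cone points.

Call a homeomorphism $F:S\to X$ *regular* if it is a diffeomorphism over a neighbourhood of $X\setminus\bigcup\iota(\operatorname{int}B_{1/2})$, where $\iota$ runs over the plugs. In that case $\pi\circ F$ is smooth on all of $S$.

### The induction

We construct homeomorphisms $h_n$ of $\mathbb C^2$ such that $X_n=h_n(X_0)$ is plugged Lagrangian for one fixed form $\omega$. We also construct regular homeomorphisms $f_n:S\to X_n$. Write $\pi_n$ for the collapse of $X_n$, and put
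$$Y_n=\pi_n(X_n),\qquad g_n=\pi_n\circ f_n .$$

Proposition 10(a), with $\delta=\varepsilon/4$, gives $h_1$ and $\omega=\omega_N$. Choose a regular $f_1$ within $\varepsilon/4$ of $h_1\circ f_0$. For the last sentence of the theorem, use Proposition 10(b) instead, with $\omega=\omega_0$.

Suppose that stage $n$ has been constructed. By Proposition 4, there are an open set $O_n\supset Y_n$ and rational functions $R_{n,1},R_{n,2}$, with denominators zero-free on $O_n$, such that
$$|R_{n,j}(z)-\bar z_j|<1/n\qquad(z\in O_n,\ j=1,2). \tag{5}$$

Apply Proposition 10(b) inside $\iota(B_{1/2})$, for every plug $\iota$ of $X_n$. This gives a homeomorphism $\phi$, supported in these balls, such that $X'=\phi(X_n)$ is plugged Lagrangian for $\omega$. Its new plugs lie inside the same balls. Let $\pi'$ be the collapse of $X'$.

Approximate $\phi\circ f_n$ by a regular homeomorphism $f':S\to X'$ that agrees with $f_n$ over the complement of these balls. By Proposition 10(b) and uniform continuity, we can arrange that
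$$\text{the preimages of each new plug under }\phi\circ h_n\text{ and under }f'\text{ have diameter}<2^{-n}. \tag{6}$$

For $0<r<1$, define
$$\sigma_r=(1-r)\,\pi_n+r\cdot\mathrm{id}$$
in the coordinates of each old plug, and let $\sigma_r$ be the identity elsewhere. This is a diffeomorphism. In each old plug it preserves rays, and on $B_1$ it is the dilation $x\mapsto rx$. Hence $\sigma_r(X')$ is plugged Lagrangian for $\omega$, with the dilated new plugs as its plugs. It agrees with $Y_n$ outside the balls $\iota(B_r)$.

Put
$$h_{n+1}=\sigma_r\circ\phi\circ h_n,\qquad f_{n+1}=\sigma_r\circ f' .$$
Then $g_{n+1}=\sigma_r\circ\pi'\circ f'$. The map $\pi'\circ f'$ is smooth and does not depend on $r$. Moreover $\sigma_r\to\pi_n$ in $C^\infty$ as $r\to0$. Therefore
$$g_{n+1}\longrightarrow\pi_n\circ\pi'\circ f'=g_n\quad\text{in }C^\infty\text{ as }r\to0 .$$
The equality holds because $\pi'\circ f'$ and $f_n$ differ only at points that both send into the same ball $\iota(B_{1/2})$, on which $\pi_n$ is constant.

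Choose $r$ so small that:

* $\|g_{n+1}-g_n\|_{C^n}<2^{-n}$;
* each ball $\iota(B_r)$ lies in $O_n$ and has diameter less than $2^{-n}$.

This completes the induction.

### The limit

Every change after stage $n$ takes place inside the plugs of stage $n$. These plugs are nested, and their diameters tend to zero. So $h_n$ and $f_n$ converge uniformly to maps $h$ and $f$, and $f(S)=h(X_0)$. The choices at the first stage give $|h-\mathrm{id}|<\varepsilon$ and $|f-f_0|<\varepsilon$.

*Smoothness.* The difference $|g_n-f_n|$ is at most the largest diameter of a plug of stage $n$. So $g_n\to f$. The sequence $g_n$ is Cauchy in every $C^m$, and hence $f$ is $C^\infty$.

*Injectivity.* Let $\Pi_n$ be the union of the plugs of stage $n$. Each of these plugs has the same preimage under $h$ as under $h_n$. Also $h=h_n$ outside $h_n^{-1}(\Pi_n)$.

Suppose that $h(x)=h(y)$. If this point lies outside some $\Pi_n$, then $h_n(x)=h_n(y)$, so $x=y$. Otherwise $x$ and $y$ lie in the preimage of a single plug at every stage, and (6) gives $x=y$. Thus $h$ is injective. It is the identity outside $B_1$, so it is a homeomorphism of $\mathbb C^2$. The same argument shows that $f$ is injective. This proves (2).

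*The Lagrangian condition.* Outside $f^{-1}(\Pi_n)$ the map $f$ equals $f_n$, which is a Lagrangian immersion there. By (6), the compact set $f^{-1}(\bigcap_n\Pi_n)$ is totally disconnected. Its complement is dense, so $f^*\omega=0$ on all of $S$. This proves (3).

*Rational approximation.* At stage $n$, the compact set $Y_n\cup\bigcup\iota(B_r)$ lies in $O_n$. It contains $X_{n+1}$ and all the plugs of $X_{n+1}$. It therefore contains every later $X_m$, and hence $f(S)$. By (5), the functions $\bar z_1$ and $\bar z_2$ belong to $R(f(S))$. The Stone–Weierstrass theorem gives $R(f(S))=C(f(S))$. This proves (1). ∎
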